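\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[A short proof of property (TTT)]{A short proof of property (TTT)\\
for $\mathrm{SL}_n$ and its lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IK}{{\mathbb K}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\G}{\Gamma}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ip}[1]{\mathopen{\langle}#1\mathclose{\rangle}}
\newcommand{\TTT}{\ensuremath{(\mathrm{TTT})}}
\newcommand{\Tp}{\ensuremath{(\mathrm{T_P})}}
\newcommand{\Tq}{\ensuremath{(\mathrm{T_Q})}}
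\DeclareMathOperator*{\esup}{ess-sup}

\begin{document}
\begin{abstract}
Property $\mathrm{(TTT)}$ is a strong form of Kazhdan's property $\mathrm{(T)}$
which controls quasi-homomorphisms into noncommutative groups.
We give a short and self-contained proof of Ozawa's theorem that it holds for
$\mathrm{SL}_n({\mathbb K})$ and all its lattices, where $n\geq3$ and
${\mathbb K}$ is any local field.
Schur multipliers are replaced by the triangle inequality for spectral
projections, and the Poisson boundary is replaced by the first two terms of
the inclusion--exclusion formula.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Burger and Monod (\cite{bm1,bm2}) showed that quasi-cocycles of higher rank
lattices with unitary coefficients are bounded.
Ozawa (\cite{ozawa}) found that, for lattices in $\SL_n$, this remains true
when the linear part is not required to be a representation.
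The aim of this paper is to give an elementary proof of his theorem.
All topological groups below are locally compact and second countable.

\begin{defn}[\cite{ozawa}]
A Borel map $b$ from $G$ to a Hilbert space $\cH$ is a \emph{wq-cocycle} if it
is bounded on compact sets and, for some Borel map $\pi\colon G\to\cU(\cH)$,
its \emph{defect}
\[
D=\sup_{g,h\in G}\|b(gh)-b(g)-\pi(g)b(h)\|
\]
is finite. \emph{Property \TTT} means that $G$ admits no unbounded wq-cocycle.
\end{defn}

\begin{thmA}[{\cite[Theorem B]{ozawa}}]\label{main}
Let $\IK$ be a local field and $n\geq3$.
Then $\SL_n(\IK)$ has property \TTT, and so does every lattice in it.
\end{thmA}

Since wq-cocycles pull back under quasi-homomorphisms, it follows as in
\cite{ozawa} that a quasi-homomorphism from one of these groups to a group with
a proper wq-cocycle, such as an amenable or a hyperbolic group, has relatively
compact image.

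The original proof goes through a property {\Tp} of positive definite kernels
that are almost invariant in the Schur multiplier norm.
It is established for $\SL_n(\IK)$ using a characterization of relative
property (T) from \cite{ct,ioana}, and is transferred to lattices using
Kaimanovich's double ergodicity theorem (\cite{kaimanovich}).
Dumas (\cite{dumas}) extended Theorem~\ref{main} to all simple algebraic groups
of higher rank, and proved that {\TTT}, {\Tp} and Ozawa's third property {\Tq}
are equivalent. His proof of the extension builds on both of these steps.
For real-valued quasimorphisms there is also a recent approach through
thermodynamic formalism (\cite{crh}).

We keep the outline of \cite{ozawa}: a Gaussian kernel, averaging over an abelian
subgroup, bounded generation, and induction.
What changes is the treatment of the two difficult steps.
For $\SL_n(\IK)$, we work directly with Hilbert space valued maps, and obtain an
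almost invariant measure on $\IK^2$ by reading one function of two variables
in two ways. No kernel norms and no results on property (T) are needed.
For lattices, we use the following counting statement.

Let $\G$ be a lattice in $G$, let $X$ be a Borel set with
$G=\bigsqcup_{s\in\G}sX$, and normalize the Haar measure so that $|X|=1$.
For $x\in X$ and $g\in G$, write
\[
xg=\beta(x,g)\,(x\cdot g),\qquad \beta(x,g)\in\G,\quad x\cdot g\in X.
\]

\begin{thmA}\label{triple}
Suppose that $S\subset\G$ satisfies
$|\{x\in X:\beta(x,g)\in S\}|\geq0.9$ for every $g\in G$.
Then $\G=S^{-1}SS^{-1}$.
\end{thmA}

The idea is that a random product of suitable length has a definite chance of
containing a prescribed $\gamma\in\G$ as a factor, while the whole product and
the parts before and after $\gamma$ lie in $S$.
The use of a random walk is taken from \cite{bm2,ozawa}, and counting the
occurrences of a prescribed increment is a familiar device around the
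Choquet--Deny theorem.
(See \cite{bjorklund} for a short proof that bounded bi-harmonic functions on
countable groups are constant, which is the related boundary phenomenon.)
Here the walk is finite, and no boundary or ergodic theorem enters.

Ozawa's theorem on length functions is thus not needed for Theorem~\ref{main}.
As it has independent interest, we show at the end of the paper that the same
idea gives a short proof of it too.

\begin{thmA}[{cf.\ \cite[Theorem C]{ozawa}}]\label{length}
Let $G$ act on the right on a standard probability space $X$, preserving the
measure. Let $\ell\colon X\times G\to\IR_{\geq0}$ be measurable, with
$\ell(x,gg')\le\ell(x,g)+\ell(x\cdot g,g')$ a.e.\ and
$D:=\esup_g\int_X\ell(x,g)\,dx<\infty$.
Then $\ell(x,g)\le h(x)+h(x\cdot g)$ a.e.\ for some $h$ with $\|h\|_1\le3D$.
\end{thmA}

\section{Preliminaries on spectral measures}\label{sec:prelim}
The facts in this section are standard; see the appendices of \cite{bhv}.
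Let $A$ be a locally compact abelian group and $\lambda$ a unitary
representation of $A$, not necessarily continuous.
The vectors $v$ for which $x\mapsto\lambda(x)v$ is continuous form a closed
invariant subspace. On this subspace the spectral theorem gives
$\lambda(x)=\int\chi(x)\,dQ(\chi)$ for a projection-valued measure $Q$ on
$\widehat A$.
The \emph{spectral measure} $\mu_v(W)=\|Q(W)v\|^2$ of such a vector is
determined by its Fourier transform
$\int\chi(x)\,d\mu_v(\chi)=\ip{\lambda(x)v,v}$.
By the triangle inequality,
\begin{equation}\label{eq:spec}
\big|\mu_v(W)^{1/2}-\mu_w(W)^{1/2}\big|\le\|v-w\|
\end{equation}
for every Borel set $W\subset\widehat A$.

Being abelian, $A$ has a translation invariant mean $m$ on the space of
\emph{all} bounded functions. We write $m_a$ for the mean in the variable $a$.
When $A=\IK^2$, we identify $\widehat A$ with $\IK^2$ by
$\chi_y(x)=\psi(x_1y_1+x_2y_2)$, where $\psi$ is a nontrivial character of $\IK$.
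Then $\chi_y(gx)=\chi_{g^{T}y}(x)$ for $g\in\SL_2(\IK)$.
We fix an absolute value on $\IK$ which defines the topology and satisfies the
triangle inequality.

A Hilbert space valued map $\xi$ is \emph{weakly Borel} if all the functions
$\ip{\xi(\,\cdot\,),v}$ are Borel. Integrals of such maps are taken in the weak sense.

\section{Reduction to bounded maps}\label{sec:gauss}
\begin{defn}
A map $\xi\colon G\to\cH$ is \emph{$\delta$-equivariant} if there are unitary
operators $U_g$, $g\in G$, such that
\[
\|\xi(gh)-U_g\xi(h)\|\le\delta\qquad(g,h\in G).
\]
Nothing is assumed about the dependence of $U_g$ on $g$.
\end{defn}

Such maps also occur in \cite{dumas}, and they include the orbit maps
considered in property \Tq. They satisfy
\begin{equation}\label{eq:shift}
\big|\,\|\xi(gh)-\xi(g)\|-\|\xi(h)-\xi(1)\|\,\big|\le2\delta.
\end{equation}
The next lemma is the usual Gaussian construction, used for the same purpose
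in \cite{ozawa}.

\begin{lem}\label{lem:gauss}
Let $b$ be a wq-cocycle on $G$ with defect $D$, and let $R>0$.
There is a $(D/R)$-equivariant Borel map $\eta$ from $G$ to the unit sphere of a
Hilbert space $\cF$ such that
\[
\|\eta(g)-\eta(1)\|\le\|b(g)-b(1)\|/R
\]
for all $g$, and $\|\eta(g)-\eta(1)\|\geq1$ whenever $\|b(g)-b(1)\|\geq2R$.
\end{lem}
\begin{proof}
By Schoenberg's theorem (\cite[Appendix C]{bhv}), the kernel
$e^{-\|v-w\|^2/2}$ on $\cH$ is positive definite.
So it equals $\ip{E(v),E(w)}$ for a map $E$ from $\cH$ onto a total subset of a
complex Hilbert space $\cF$. We have
\[
\|E(v)-E(w)\|^2=2-2e^{-\|v-w\|^2/2},
\]
which is at most $\|v-w\|^2$, and is at least $1$ if $\|v-w\|\geq2$.
The formula $U_gE(v)=E(b(g)/R+\pi(g)v)$ preserves inner products and hence
defines a unitary operator. Take $\eta(g)=E(b(g)/R)$.
\end{proof}

\section{Property {\TTT} for the ambient group}\label{sec:sln}
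In this section $G=\SL_n(\IK)$ with $n\geq3$.
The following is a linear form of property \Tq.
As in Ozawa's argument, we average over a copy of $\IK^2$.
The use of cones in its dual and of bounded generation goes back to
Burger (\cite{burger}) and Shalom (\cite{shalom}).

\begin{prop}\label{prop:sln}
There are a compact set $K\subset G$ and a constant $C>0$ such that,
for every $\delta>0$ and every bounded weakly Borel $\delta$-equivariant map
$\xi\colon G\to\cH$,
\[
\sup_{k\in K}\|\xi(k)-\xi(1)\|\le\delta
\quad\Longrightarrow\quad
\sup_{g\in G}\|\xi(g)-\xi(1)\|\le C\delta.
\]
\end{prop}
\begin{proof}
By Gaussian elimination, every element of $G$ is a product of a bounded number
of elementary matrices $E_{i,j}(r)$.
In view of \eqref{eq:shift}, it is enough to prove the estimate on
$E_{i,j}(\IK)$ for one pair $i\neq j$ at a time, and then take the union of the
resulting sets $K$.
Choose $l\notin\{i,j\}$ and put $A=E_{i,j}(\IK)E_{l,j}(\IK)\cong\IK^2$.
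The copy of $\SL_2(\IK)$ in the coordinates $i,l$ acts on $A$ by conjugation,
and this is the standard action on $\IK^2$.
Fix $\tau\in\IK$ with $|\tau|>2$, so that $0,\tau,\tau^2$ are at mutual
distances greater than $2$. Let
\[
\Sigma=\left\{\begin{pmatrix}1&r\\0&1\end{pmatrix},\
\begin{pmatrix}1&0\\r&1\end{pmatrix} : r=0,\tau,\tau^2\right\}\subset\SL_2(\IK),
\]
let $B$ be a compact neighborhood of the unit in $A$, and set $K=B\cup\Sigma$.

Suppose that $\xi$ satisfies the hypothesis. By \eqref{eq:shift},
$\|\xi(hk)-\xi(h)\|\le3\delta$ for $h\in G$ and $k\in K$.
Using the Haar measure of $A$, define
\[
f(a)=\frac1{|B|}\int_B\xi(ax)\,dx\qquad(a\in A).
\]
Then $f$ is bounded and uniformly continuous, and $\|f(a)-\xi(a)\|\le3\delta$.

The bounded functions $A\times A\to\cH$, with the semi-inner product
\[
\ip{F,F'}=m_am_c\ip{F(a,c),F'(a,c)},
\]
give a Hilbert space after separation and completion.
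Translations in the first and in the second variable define unitary
representations $\lambda$ and $\rho$ of $A$ on it.
The uniform continuity of $f$ ensures that all the spectral measures used below
are defined.
Let $\mu$ be the $\lambda$-spectral measure of $(a,c)\mapsto f(a)$.
Its Fourier transform is
\[
\varphi(x)=m_a\ip{f(ax),f(a)}.
\]
We claim that, for all $g\in\Sigma$ and all Borel sets $W\subset\widehat A=\IK^2$,
\begin{equation}\label{eq:inv}
\big|\mu(W)^{1/2}-\mu(g^TW)^{1/2}\big|\le17\delta.
\end{equation}
To see this, consider
\[
F(a,c)=f(agcg^{-1}),\quad
F_1(a,c)=U_{gcg^{-1}}f(a),\quad
F_2(a,c)=U_{ag}f(c).
\]
Since $a$ commutes with $gcg^{-1}$, the vector $\xi(agcg^{-1})$ is within
$\delta$ of $U_{gcg^{-1}}\xi(a)$.
Since $g\in K$, it is also within $3\delta$ of $\xi(agc)$, and hence within
$4\delta$ of $U_{ag}\xi(c)$. Replacing $\xi$ by $f$, we get
\[
\|F-F_1\|\le7\delta\quad\mbox{and}\quad\|F-F_2\|\le10\delta.
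\]
The unitary operators cancel in the inner products, so that
\[
\ip{\lambda(x)F_1,F_1}=\varphi(x)=\ip{\rho(x)F_2,F_2}.
\]
Thus $\mu$ is both the $\lambda$-spectral measure of $F_1$ and the
$\rho$-spectral measure of $F_2$.
Let $\nu$ be the $\lambda$-spectral measure of $F$.
As $\rho(x)F=\lambda(gxg^{-1})F$, the $\rho$-spectral measure of $F$ is the image
of $\nu$ under $g^T$.
Applying \eqref{eq:spec} to $\lambda$ and to $\rho$, we find that $\nu(W)^{1/2}$
is within $7\delta$ of $\mu(W)^{1/2}$ and within $10\delta$ of
$\mu(g^TW)^{1/2}$. This proves \eqref{eq:inv}.

Now put $M=\mu(\IK^2\setminus\{0\})$. The set $\Sigma$ is stable under
transposition and under exchanging the two coordinates, so we may assume that
$W=\{y\neq0:|y_1|\le|y_2|\}$ has measure at least $M/2$.
Its three images
\[
\begin{pmatrix}1&r\\0&1\end{pmatrix}W=\{y\neq0:|y_1-ry_2|\le|y_2|\},
\qquad r=0,\tau,\tau^2,
\]
are disjoint, so one of them has measure at most $M/3$.
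By \eqref{eq:inv}, $\sqrt{M/2}-\sqrt{M/3}\le17\delta$, whence $\sqrt M\le136\delta$.
For $x\in A$, we have
\[
m_a\|f(ax)-f(a)\|^2=\int|\chi(x)-1|^2\,d\mu(\chi)\le4M.
\]
On the other hand, \eqref{eq:shift} gives
$\|\xi(x)-\xi(1)\|\le\|f(ax)-f(a)\|+8\delta$ for every $a\in A$.
Therefore $\|\xi(x)-\xi(1)\|\le2\sqrt M+8\delta\le280\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $G$]
Let $b$ be a wq-cocycle on $G$, and put $\delta=1/(4C)$.
Since $b$ is bounded on $K$, the map $\eta$ of Lemma~\ref{lem:gauss} satisfies
the hypotheses of Proposition~\ref{prop:sln} when $R$ is large.
Then $\|\eta(g)-\eta(1)\|\le1/4$, and so $\|b(g)-b(1)\|<2R$, for all $g\in G$.
\end{proof}

\section{Induction and random products}\label{sec:lattice}
Let $\G$ be a lattice in a group $G$, with $X$ and $\beta$ as in the introduction.
Recall that $G$ is unimodular, that $x\mapsto x\cdot g$ is a measure-preserving
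right action on $X\cong\G\backslash G$, and that
\[
\beta(x,gh)=\beta(x,g)\beta(x\cdot g,h).
\]

\begin{proof}[Proof of Theorem~\ref{triple}]
Fix $\gamma\in\G$. Choose compact sets $Y\subset X$ with $|Y|\geq0.9$ and
$L\supset Y^{-1}\gamma Y$ with $|L|\geq1$.
Put $p=1/|L|$ and $N=\lfloor|L|\rfloor$, so that $1/2\le Np\le1$.
Pick $x_0\in X$ and $g_1,\ldots,g_N\in L$ uniformly and independently, and set
\[
x_i=x_{i-1}\cdot g_i,\qquad s_i=\beta(x_{i-1},g_i).
\]
Each $x_i$ is uniform on $X$. For $0\le i\le N$, the product
$s_1\cdots s_i=\beta(x_0,g_1\cdots g_i)$ lies in $S$ with probability at
least $0.9$. Consider the events
\[
\Omega_i=\{\,s_1\cdots s_{i-1}\in S,\ \ s_i=\gamma,\ \ s_{i+1}\cdots s_N\in S\,\},
\qquad 1\le i\le N.
\]

Given $x_0,g_1,\ldots,g_{i-1}$, the condition $s_i=\gamma$ says that $g_i$
belongs to the set $x_{i-1}^{-1}\gamma X$, which has measure $1$.
Its conditional probability is therefore at most $p$.
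Hence $\IP(\Omega_i\cap\Omega_j)\le p^2$ for $i\neq j$.

With probability at least $0.8$, we have both $x_{i-1}\in Y$ and
$s_1\cdots s_{i-1}\in S$. Fix $x_0,g_1,\ldots,g_{i-1}$ for which this happens.
For every $y\in Y$, the value $g_i=x_{i-1}^{-1}\gamma y$ lies in $L$, and it
gives $s_i=\gamma$ and $x_i=y$.
So the conditional probability of $\Omega_i$ is at least
\[
p\;\IE\,\big|\{y\in Y:\beta(y,g_{i+1}\cdots g_N)\in S\}\big|\geq0.8\,p.
\]
Hence $\IP(\Omega_i)\geq0.64\,p$. By inclusion--exclusion,
\[
\IP\Big(\bigcup_i\Omega_i\Big)\geq0.64\,Np-\tfrac12(Np)^2\geq0.14
>\IP(s_1\cdots s_N\notin S).
\]
Thus some $\Omega_i$ occurs together with $s_1\cdots s_N\in S$.
This gives $s,t\in S$ with $s\gamma t\in S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for lattices]
Let $G=\SL_n(\IK)$, take $K$ and $C$ from Proposition~\ref{prop:sln}, and put
$\delta=1/(4C)$. Let $b$ be a wq-cocycle on $\G$ with defect $D$.
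For $R>0$, let $\eta\colon\G\to\cF$ and $(U_s)_{s\in\G}$ be given by
Lemma~\ref{lem:gauss}. Define
\[
\xi\colon G\to L^2(X,\cF),\qquad \xi(g)(x)=\eta(\beta(x,g)).
\]
This map is bounded, and it is weakly Borel by Fubini's theorem.
The cocycle identity shows that it is $(D/R)$-equivariant with respect to the
unitary operators
\[
(\tilde U_g\zeta)(x)=U_{\beta(x,g)}\zeta(x\cdot g).
\]
Choose a compact set $Z\subset X$ with $|X\setminus Z|\le\delta^2/16$.
For $k\in K$, both $x$ and $x\cdot k$ lie in $Z$ for all $x$ outside a set of
measure at most $\delta^2/8$. For these $x$, the element $\beta(x,k)$ belongs to
the finite set $\Phi=\G\cap ZKZ^{-1}$. Hence
\[
\sup_{k\in K}\|\xi(k)-\xi(1)\|^2
\le R^{-2}\sum_{s\in\Phi}\|b(s)-b(1)\|^2+\delta^2/2.
\]
We may therefore fix $R$ so large that Proposition~\ref{prop:sln} applies to $\xi$.
Put $S=\{s\in\G:\|b(s)-b(1)\|<2R\}$. For every $g\in G$, we obtain
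\[
|\{x\in X:\beta(x,g)\notin S\}|\le\|\xi(g)-\xi(1)\|^2\le1/16.
\]
By Theorem~\ref{triple}, for every $\gamma\in\G$ there are $s,t\in S$ with
$s\gamma t\in S$. The vector $b(s\gamma t)$ is within $2D$ of
$b(s)+\pi(s)b(\gamma)+\pi(s\gamma)b(t)$, and so
\[
\|b(\gamma)\|\le3\sup_{u\in S}\|b(u)\|+2D<\infty.\qedhere
\]
\end{proof}

Theorem~\ref{main} is now proved. We close with the supplement announced in the
introduction.

\begin{proof}[Proof of Theorem~\ref{length}]
Assume first that $\ell$ is bounded.
Equip $G$ with a probability measure $\kappa$ equivalent to the Haar measure,
and pick $x\in X$ and $g_0,\ldots,g_{N+1}\in G$ independently.
For $1\le i\le N$, put
\[
u_i=g_0\cdots g_{i-1},\quad v_i=g_{i+1}\cdots g_{N+1},\quad
x_i=x\cdot u_i,\quad w=g_0\cdots g_{N+1}.
\]
Then $x_i,u_i,g_i,v_i$ are independent, and the law of
$(x_i,u_i^{-1},w,v_i^{-1})$ is absolutely continuous on $X\times G^3$.
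Since $g_i=u_i^{-1}wv_i^{-1}$, we have almost surely
\[
\ell(x_i,g_i)\le\ell(x_i,u_i^{-1})+\ell(x,w)+\ell(x_i\cdot g_iv_i,v_i^{-1}).
\]
Take the conditional expectation given $(x_i,g_i)=(y,g)$, and then average
over $i$. The three terms on the right yield
\[
\ell(y,g)\le a_N(y)+q_N(y,g)+c_N(y\cdot g)\quad\mbox{a.e.},
\]
where $a_N,q_N,c_N$ take values in $[0,\|\ell\|_\infty]$ and each has integral
at most $D$.
If $\phi\in L^2(X\times G)$ is real and $\int\phi(y,g)\,d\kappa(g)=0$ for
a.e.\ $y$, then the variables $\phi(x_i,g_i)$ are orthogonal, because $g_i$ is
independent of $x,g_0,\ldots,g_{i-1}$. Hence
\[
|\ip{q_N,\phi}|
=\Big|\IE\Big[\ell(x,w)\,\frac1N\sum_{i=1}^N\phi(x_i,g_i)\Big]\Big|
\le\frac{\|\ell\|_\infty\|\phi\|_2}{\sqrt N}.
\]
Let $a,q,c$ be the weak $L^2$-limits of $a_N,q_N,c_N$ along a fixed free
ultrafilter. The last estimate shows that $q$ depends only on $y$.
So $h=a+q+c$ has the required properties.

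This construction of $h$ is monotone in $\ell$.
For general $\ell$, apply it to $\min(\ell,R)$, $R=1,2,\ldots$, and use the
monotone convergence theorem.
\end{proof}

\begin{thebibliography}{BHV}
\bibitem[BHV]{bhv} B. Bekka, P. de la Harpe and A. Valette,
\emph{Kazhdan's property (T).}
New Mathematical Monographs, 11. Cambridge University Press, 2008.
\bibitem[Bj]{bjorklund} M. Bj\"orklund,
Five remarks about random walks on groups. arXiv:1406.0763.
\bibitem[Bu]{burger} M. Burger,
Kazhdan constants for $\mathrm{SL}(3,{\mathbb Z})$.
\emph{J. Reine Angew. Math.} \textbf{413} (1991), 36--67.
\bibitem[BM1]{bm1} M. Burger and N. Monod,
Bounded cohomology of lattices in higher rank Lie groups.
\emph{J. Eur. Math. Soc.} \textbf{1} (1999), 199--235.
\bibitem[BM2]{bm2} M. Burger and N. Monod,
Continuous bounded cohomology and applications to rigidity theory.
\emph{Geom. Funct. Anal.} \textbf{12} (2002), 219--280.
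\bibitem[CR]{crh} P. D. Carrasco and F. Rodriguez-Hertz,
Thermodynamic formalism for quasimorphisms: lattices in higher rank semisimple
Lie groups. arXiv:2603.28535.
\bibitem[CT]{ct} Y. de Cornulier and R. Tessera,
A characterization of relative Kazhdan property T for semidirect products with
abelian groups.
\emph{Ergodic Theory Dynam. Systems} \textbf{31} (2011), 793--805.
\bibitem[Du]{dumas} G. Dumas,
On quasi-homomorphism rigidity for lattices in simple algebraic groups.
\emph{Groups Geom. Dyn.} (2026), DOI 10.4171/GGD/985; arXiv:2403.16500.
\bibitem[Io]{ioana} A. Ioana,
Relative property (T) for the subequivalence relations induced by the action of
$\mathrm{SL}_2({\mathbb Z})$ on ${\mathbb T}^2$.
\emph{Adv. Math.} \textbf{224} (2010), 1589--1617.
\bibitem[Ka]{kaimanovich} V. A. Kaimanovich,
Double ergodicity of the Poisson boundary and applications to bounded cohomology.
\emph{Geom. Funct. Anal.} \textbf{13} (2003), 852--861.
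\bibitem[Oz]{ozawa} N. Ozawa,
Quasi-homomorphism rigidity with noncommutative targets.
\emph{J. Reine Angew. Math.} \textbf{655} (2011), 89--104; arXiv:0911.3975.
\bibitem[Sh]{shalom} Y. Shalom,
Bounded generation and Kazhdan's property (T).
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{90} (1999), 145--168.
\end{thebibliography}
\end{document}
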